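# Measuring black hole ringdowns with optimal gravitational wave detectors

Claude

*Autonomous unpublished manuscript*

## Abstract

The ringdown of a black hole merger can test the no-hair theorem. The accuracy of this test has been forecast for given noise curves, and optimized numerically within families of optical designs. In this work we optimize it over all noise curves, for analyses that discard the merger. We hold fixed only the integrated sensitivity $\int df/S_n$, which is limited by the circulating power. The variance of each complex quasinormal frequency equals an explicit minimum, multiplied by the exponential of the relative entropy between the line shape of the mode and the detector sensitivity. The optimal sensitivities are exactly the mixtures of these line shapes, and any other curve can be improved for all the target modes at once. In the lossless shot-noise regime, and at equal power, the optimum reduces the variances of the $(2,2)$, $(3,3)$ and $(4,4)$ modes by factors $2.2$, $3.1$ and $3.9$ relative to the best tuned interferometer. Relative to the best detuned one the factors are $1.70$, $1.80$ and $1.85$. We also determine the smallest error that a network can reach on any ringdown parameter, and derive a detector-independent criterion for resolving an additional mode.

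## I. Introduction

The remnant of a binary black hole (BH) merger settles down by emitting quasinormal modes (QNMs). For a Kerr BH their frequencies and damping times depend only on the mass $M$ and the spin $j$, so that measuring two modes tests the no-hair theorem. With GW250114 such tests have become an observational reality [1].

Forecasts of their accuracy go back to Refs. [2–4]. Maselli, Kokkotas and Laguna [5] computed the errors on the mode parameters for seven second and third generation noise curves. They found that a network of four instruments reduces the errors by about a factor of two, and they assessed the resolvability of two modes through a Rayleigh criterion. Ringdown analyses now usually remove the merger by cutting the data at a start time [6–8]. Within this framework, Redondo-Yuste, Yi and Berti [9] have determined how many modes a given detector can observe.

A related question is which detector one should build. Bhagwat, Brown and Ballmer [10] identified a frequency band to target. Tso, Gerosa and Chen [11] scanned the bandwidth, detuning and readout angle of a signal-recycled interferometer, and found substantial gains. Yasir [12] has optimized several families of passive circuits for a damped sinusoid at kilohertz frequencies. These are numerical searches within chosen families. To our knowledge, neither the best noise curve nor the accuracy it would reach is known.

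The aim of this paper is to determine both. We find the smallest errors allowed by a given integrated sensitivity, for one mode, for several modes, for a range of masses and spins, and for a network. In each case we construct noise curves that attain them.

Our tools are classical. We use Wiener–Hopf factorization [13], the dual basis of damped exponentials that underlies the known white-noise Cramér–Rao bounds [14], Csiszár's information projection [15], a duality in the style of Elfving [16], and the Adamjan–Arov–Krein theorem [17]. Our single-mode optimum has an analogue in control theory, in the design of inputs that identify a non-minimum-phase zero [18]. The new content is the solution of the ringdown design problem, given in Results 1–5.

The plan of the paper is the following. Section II sets up the signal, the noise budget and the error estimates. Section III derives the optimal detectors, and Sec. IV summarizes the results and their limits. We set the speed of light and Newton's constant to one.

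## II. The mathematical framework

### A. Quasinormal modes and noise budget

After the start time $t=0$, the strain in a detector is

$$
h(t)=\sum_{k=1}^N A_k e^{-t/\tau_k}\cos(2\pi f_kt+\phi_k)=\sum_{\mu\in\Lambda}a_\mu e^{-\mu t}. \tag{1}
$$

We write $\gamma_k=1/\tau_k$, $\omega_k=2\pi f_k>0$ and $\lambda_k=\gamma_k+i\omega_k$. The set $\Lambda$ consists of the $2N$ distinct numbers $\lambda_k,\bar\lambda_k$, and $|a_{\lambda_k}|=A_k/2>0$. The quality factor is $Q_k=\pi f_k\tau_k$, and we define

$$
c_k=\frac{\gamma_k}{|\lambda_k|}=\frac{1}{\sqrt{1+4Q_k^2}} .
$$

The noise is stationary and Gaussian, with one-sided spectral density $S_n(f)$. We call $w=1/S_n$ the sensitivity, and

$$
B=\int_0^\infty w(f)\,df \tag{2}
$$

the budget. We consider every $w\ge0$ with finite budget and with $\int_0^\infty (1+f^2)^{-1}\ln w\,df>-\infty$. The last condition is the usual one for the existence of a spectral factorization.

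The budget is a physical resource. If a linear detector couples to the strain through the Hamiltonian $-\mathcal F h$, the quantum Cramér–Rao bound gives $w\le S_{\mathcal F}/\hbar^2$, where $S_{\mathcal F}$ is the one-sided spectrum of $\mathcal F$ [19]. Hence $B\le{\rm Var}(\mathcal F)/\hbar^2$. For coherent light and negligible radiation pressure, this bound is proportional to the circulating power. It is Mizuno's trade-off between sensitivity and bandwidth [20].

### B. Parameter estimation

Discarding the data before $t=0$ is equivalent to leaving the earlier signal free [6–8]. The squared signal-to-noise ratio (SNR) is therefore

$$
\|h\|_w^2=\inf_e\;4\int_0^\infty|\tilde e(f)|^2\,w(f)\,df , \tag{3}
$$

where $e$ runs over the real integrable functions that equal $h$ for $t\ge0$. The Fisher matrix is the Gram matrix of the derivatives of $h$ in this norm. Throughout, errors are the corresponding Cramér–Rao values, and $\Delta X=\sigma_X/X$.

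For integrable $h$ we introduce the Hankel operator

$$
(H_hg)(t)=\int_0^\infty h(t+t')\,g(t')\,dt' ,\qquad t\ge0 .
$$

It is compact and self-adjoint on the real space $L^2(0,\infty)$. Norms without a subscript refer to this space or to operators on it, and $\hat g(s)$ is the Laplace transform of $g$.

Each $w$ has a real minimum-phase, or outer, factor $g\in L^2(0,\infty)$, with $|\hat g(2\pi if)|^2=w(f)$ and $\|g\|^2=2B$. We need two of its standard properties [13]. First, convolutions of $g$ with integrable functions on $(0,\infty)$ are dense in $L^2(0,\infty)$. Second, $\ln|\hat g|$ is the Poisson integral of its boundary values. At $\lambda=\gamma+i\omega$ this reads

$$
G_\lambda[w]\equiv|\hat g(\lambda)|^2=\exp\int_0^\infty P_\lambda(f)\ln w(f)\,df , \tag{4}
$$

$$
P_\lambda(f)=\frac{2\gamma}{(2\pi f-\omega)^2+\gamma^2}+\frac{2\gamma}{(2\pi f+\omega)^2+\gamma^2}. \tag{5}
$$

The line shape $P_\lambda$ is a probability density on $f>0$. We abbreviate $P_{\lambda_k}$ and $G_{\lambda_k}$ as $P_k$ and $G_k$.

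The norm (3) satisfies

$$
\|h\|_w^2=2\|H_hg\|^2\le4B\,\|H_h\|^2 . \tag{6}
$$

Moreover, for any real $g_n\in L^2(0,\infty)$, outer or not,

$$
w(f)=\sum_n|\hat g_n(2\pi if)|^2\quad\Longrightarrow\quad\|h\|_w^2\ge2\sum_n\|H_hg_n\|^2 . \tag{7}
$$

To prove these relations, let $y(t)=\int_0^\infty e(t+t')g(t')\,dt'$ for all real $t$. Parseval's identity gives

$$
4\int_0^\infty|\tilde e|^2\,|\hat g(2\pi if)|^2\,df=2\int_{-\infty}^{\infty}y^2\,dt .
$$

For $t\ge0$ we have $y=H_hg$, whatever the extension $e$. Dropping the region $t<0$ and summing over the $g_n$ proves Eq. (7). A change of $e$ at negative times adds to $y(-t)$ the convolution of $g$ with an arbitrary integrable function on $(0,\infty)$. If $g$ is outer, the region $t<0$ can thus be made to contribute arbitrarily little. This proves Eq. (6).

### C. Multiple modes

We first leave all $4N$ parameters of Eq. (1) free. The whitened signal is

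$$
H_hg=\sum_{\mu\in\Lambda}b_\mu e^{-\mu t},\qquad b_\mu=a_\mu\,\hat g(\mu).
$$

Since $\hat g$ has no zeros in the open right half-plane, we may use the $b_\mu$ as amplitude parameters. By Eq. (6), the problem is then one of white noise $n(t)$, with $\langle n(t)n(t')\rangle=\delta(t-t')/2$.

A variation of the parameters changes the whitened signal by $\sum_\mu(\delta b_\mu-b_\mu t\,\delta\mu)e^{-\mu t}$. To extract $\delta\lambda_k$, define $\psi_k(t)$ through

$$
\hat\psi_k(s)=-4\gamma_k^2\,\frac{s-\lambda_k}{(s+\bar\lambda_k)^2}\left[\frac{\beta_k(s)}{\beta_k(\lambda_k)}\right]^2,\qquad
\beta_k(s)=\prod_{\mu\in\Lambda,\ \mu\ne\lambda_k}\frac{s-\mu}{s+\bar\mu}.
$$

Its poles show that $\psi_k$ lies in the span of the $4N$ functions $e^{-\mu t}$ and $te^{-\mu t}$. Its zeros show that it integrates to zero against all of them except $te^{-\lambda_kt}$, for which the integral is $-\hat\psi_k'(\lambda_k)=1$. The linearized least-squares error, whose covariance is the inverse Fisher matrix, is therefore

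$$
\delta\lambda_k=-\frac1{b_{\lambda_k}}\int_0^\infty\psi_k(t)\,n(t)\,dt . \tag{8}
$$

On the imaginary axis $|\beta_k|=1$, so that $\int|\psi_k|^2dt=8\gamma_k^3/\Pi_k^2$. Here

$$
\Pi_k=|\beta_k(\lambda_k)|^2=(1-c_k^2)\prod_{l\ne k}\pi_{kl},\qquad
\pi_{kl}=\left|\frac{(\lambda_k-\lambda_l)(\lambda_k-\bar\lambda_l)}{(\lambda_k+\lambda_l)(\lambda_k+\bar\lambda_l)}\right|^2 .
$$

We obtain

$$
E_k\equiv\sigma_{\omega_k}^2+\sigma_{\gamma_k}^2=\frac{16\gamma_k^3}{A_k^2\,\Pi_k^2\,G_k[w]} . \tag{9}
$$

This holds for all phases, for overtones as well as angular harmonics, and without any expansion in $1/Q$. The detector enters only through $G_k$, and the other modes only through $\Pi_k$.

By Eq. (8), $\langle\delta\lambda_k\,\delta\lambda_l\rangle\propto1/(b_{\lambda_k}b_{\lambda_l})$ and $\langle\delta\lambda_k\,\delta\bar\lambda_l\rangle\propto1/(b_{\lambda_k}\bar b_{\lambda_l})$. If we average the covariance matrix over independent uniform phases $\phi_k$, only the terms $\langle|\delta\lambda_k|^2\rangle$ survive. The averaged matrix is thus diagonal, with

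$$
\sigma_{\omega_k}^2=\sigma_{\gamma_k}^2=E_k/2 . \tag{10}
$$

In Secs. III A and III B, errors on individual real parameters are averaged in this way. Section III C treats fixed phases.

## III. Analytical results

### A. Optimal detectors: single mode measurements

For probability densities $P$ and $q$, let $D(P\|q)=\int P\ln(P/q)\,df$ be the relative entropy. It is nonnegative, and vanishes only if $q=P$.

**Result 1.** *For every noise curve with budget $B$, and any number of modes,*

$$
E_k=\frac{32\,\gamma_k^4}{B\,A_k^2\,\Pi_k^2\,(1+c_k)}\;\exp D(P_k\,\|\,w/B). \tag{11}
$$

*The unique curve that minimizes $E_k$ is $w=BP_k$, that is,*

$$
S_n(f)=\frac{(\Omega^2-|\lambda_k|^2)^2+4\gamma_k^2\Omega^2}{4\gamma_kB\,(\Omega^2+|\lambda_k|^2)},\qquad\Omega=2\pi f . \tag{12}
$$

Indeed, the outer factor of $BP_l$ is $2\sqrt{\gamma_lB}\,(s+|\lambda_l|)/[(s+\lambda_l)(s+\bar\lambda_l)]$. Therefore

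$$
G_k[BP_l]=\frac{4\gamma_lB\,\bigl|\lambda_k+|\lambda_l|\bigr|^2}{|\lambda_k+\lambda_l|^2\,|\lambda_k+\bar\lambda_l|^2},\qquad
G_k^{\max}\equiv G_k[BP_k]=\frac{B\,(1+c_k)}{2\gamma_k}. \tag{13}
$$

Equation (4) gives $G_k[w]=G_k^{\max}e^{-D(P_k\|w/B)}$. Substituting this into Eq. (9) proves the result.

Dropping the mode index, the smallest relative errors are

$$
\Delta f_{\min}=\frac{2}{A\,\Pi\,Q\,\tau\sqrt{B(1+c)}},\qquad\Delta Q_{\min}=\frac{\Delta f_{\min}}{c}. \tag{14}
$$

To obtain the mass and spin from one mode, let $\xi=d\ln(Mf)/d\ln Q$ along the Kerr family. Then $\delta\ln M=(\xi-1)\,\delta\ln\omega-\xi\,\delta\ln\gamma$, and

$$
\Delta M=\Delta f\sqrt{(1-\xi)^2+4Q^2\xi^2},\qquad\sigma_j=\frac{Q\,\Delta Q}{|dQ/dj|}.
$$

The curve (12) thus minimizes all four errors at once.

The optimum has the same linewidth as the mode. By Eq. (13), narrowing the detector resonance indefinitely sends $G_k$ to zero. This is a consequence of the cut. If the earlier signal is prescribed, as in Ref. [5], the squared SNR is linear in $w$ and favors an arbitrarily narrow resonance.

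*Comparison with signal recycling.* Consider the family scanned in Ref. [11], in the lossless shot-noise regime. It is described by one optical resonance, with half-width $\kappa$ and detuning $\omega_d\ge0$, read out at a fixed homodyne angle $|\zeta|\le\pi/2$ [21]. Its sensitivity is $|\hat g(2\pi if)|^2$, with

$$
\hat g(s)=2\sqrt{\kappa B}\;\frac{(s+\kappa)\cos\zeta-\omega_d\sin\zeta}{(s+\kappa)^2+\omega_d^2}
=\sqrt{\kappa B}\left[\frac{e^{i\zeta}}{s+\bar z}+\frac{e^{-i\zeta}}{s+z}\right]. \tag{15}
$$

Here $z=\kappa+i\omega_d$, and $B$ is the budget set by the circulating power. The tuned case $\omega_d=\zeta=0$ uses all of it.

For $\zeta\le0$ the function (15) is outer. Replacing a positive $\zeta$ by $-\zeta$ cannot decrease $|\hat g|$ anywhere in the closed right half-plane. Consequently

$$
\max_\zeta G_\lambda=\max_\zeta|\hat g(\lambda)|^2=\kappa B\left(\frac1{|\lambda+z|}+\frac1{|\lambda+\bar z|}\right)^2 .
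$$

Write $\lambda=|\lambda|e^{i\theta}$ and $z=|z|e^{i\alpha}$. The quantities $|\lambda+z|^2/|z|$ and $|\lambda+\bar z|^2/|z|$ equal $|z|+|\lambda|^2/|z|+2|\lambda|\cos(\theta\mp\alpha)$. Both are smallest at $|z|=|\lambda|$. With $x=\cos\alpha$ and $c=\cos\theta$, we find

$$
\max_{\zeta,|z|}G_\lambda=\frac{B\,(1+c)}{|\lambda|}\,\frac{x(1+x)}{(x+c)^2}.
$$

The tuned detector has $x=1$. If $c\le1/3$, that is $Q\ge\sqrt2$, the maximum over $x$ lies at $x=c/(1-2c)$. For such modes, comparison with Eq. (13) gives

$$
\frac{E_{\rm best\ tuned}}{E_{\min}}=\frac{(1+c)^2}{4c},\qquad
\frac{E_{\rm best\ detuned}}{E_{\min}}=2(1-c). \tag{16}
$$

Table I evaluates these ratios. For the $(4,4)$ mode, reshaping one tuned interferometer gains almost as much as replacing it by four.

**Table I.** Variance of the best signal-recycled detector divided by the minimum, for fundamental modes at $j=0.7$. The quality factors are rounded values from Ref. [4].

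| Mode | $Q$ | Best tuned | Best detuned |
|---|---|---|---|
| $(2,2)$ | 3.3 | 2.2 | 1.70 |
| $(3,3)$ | 5.1 | 3.1 | 1.80 |
| $(4,4)$ | 6.8 | 3.9 | 1.85 |

*Optical realization.* In the same idealization, every rational sensitivity can be reached with passive optics. This follows from standard network synthesis [22], which we recall briefly.

Let $g$ be the outer factor. Choose an orthonormal basis of the finite-dimensional space spanned by $g$ and its derivatives, with $g/\sqrt{2B}$ as its first element. Let $L$ be the matrix of $d/dt$ in this basis, and let $\ell$ collect the values of the basis functions at $t=0$. Integration by parts gives $L+L^{\rm T}=-\ell\ell^{\rm T}$, and $g(t)=\sqrt{2B}\,\ell^{\rm T}e^{Lt}\mathbf e_1$.

Now take optical modes obeying

$$
\dot{\mathbf a}=L\mathbf a+\ell\,a_{\rm in}+i\chi h\,\mathbf e_1,\qquad a_{\rm out}=a_{\rm in}-\ell^{\rm T}\mathbf a .
$$

The first mode is the differential arm mode, and the real constant $\chi$ is fixed by the circulating power. The antisymmetric part of $L$ describes lossless couplings between the modes, and the symmetric part describes leakage into one port. The output vacuum noise is white, and the whole signal lies in one quadrature, with response proportional to $g$. With a single mode this is the tuned case of Eq. (15), which fixes the normalization. The curve (12) is therefore reached at the same power, with one auxiliary mode.

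### B. Optimal detectors: multiple modes

A no-hair test needs at least two modes, and the remnant may not be known in advance. Let $\mathcal K$ be any compact set of target frequencies in the open right half-plane. It may contain a few modes of one BH, or several modes over a range of masses and spins. For a probability measure $p$ on $\mathcal K$, we call $P_p=\int P_\lambda\,dp(\lambda)$ a mixture.

**Result 2.** *Let $w=Bq$ be any sensitivity with budget $B$. There is a mixture $P_*$ that minimizes $D(P_p\|q)$. If $D_*$ is the minimum value, then*

$$
G_\lambda[BP_*]\ge e^{D_*}\,G_\lambda[w]\qquad\text{for all }\lambda\in\mathcal K . \tag{17}
$$

*No curve with budget $B$ achieves a larger common factor. The curves that cannot be improved for one target without being worsened for another are exactly the mixtures $BP_p$.*

The functions $(1+f^2)P_\lambda(f)$ are continuous in $\lambda$, and lie between two positive constants uniformly on $\mathcal K$. By dominated convergence, $D(P_p\|q)$ is weakly continuous in $p$, so it attains its minimum. The same bounds allow us to differentiate along $(1-\epsilon)P_*+\epsilon P_\lambda$. Minimality at $\epsilon=0$ gives

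$$
\int(P_\lambda-P_*)\ln\frac{P_*}{q}\,df\ge0 .
$$

Hence $\int P_\lambda\ln(P_*/q)\,df\ge D_*$, which is Eq. (17).

Conversely, suppose that another density $q'$ gains a factor $e^{D'}$ for every target. Averaging the logarithm of the gain with the weights of $P_*$, we get

$$
D'\le\int P_*\ln\frac{q'}{q}\,df=D_*-D(P_*\|q')\le D_* .
$$

If $q$ is not a mixture, then $D_*>0$ and $w$ is strictly improved for all targets. If $q$ is a mixture, then $D_*=0$, and $D'\ge0$ forces $q'=q$. This completes the proof.

By Eqs. (9) and (10), any figure of merit that increases with the averaged covariance matrix is minimized by a mixture. For $N$ modes, the search over all noise curves reduces to a choice of $N-1$ weights.

As an example, take $M\lambda_{22}=0.081+0.533i$ and $M\lambda_{33}=0.083+0.844i$, which correspond to $j=0.7$ [4]. Geometric means obey $G_k[w+w']\ge G_k[w]+G_k[w']$, as one sees by applying the arithmetic–geometric mean inequality to $w/(w+w')$ and $w'/(w+w')$. Together with Eqs. (13) and (16), this gives Table II. The equal mixture measures both modes better than any detector of the family (15) can measure either one.

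**Table II.** Values of $G_k/(BM)$, which are inversely proportional to the variances. In the first two rows, each entry is optimized for its own mode.

| Sensitivity | $(2,2)$ | $(3,3)$ |
|---|---|---|
| Best tuned | 3.23 | 2.15 |
| Best detuned | 4.18 | 3.67 |
| $BP_{22}$ | 7.10 | 1.50 |
| $BP_{33}$ | 1.60 | 6.61 |
| $B(P_{22}+P_{33})/2$ | $\ge4.35$ | $\ge4.05$ |

*The no-hair test.* Let $\delta=\ln(f_2/f_2^{\rm Kerr})$, where $f_2^{\rm Kerr}$ is predicted from $f_1$ and $Q_1$. With $\eta=d\ln(f_2/f_1)/d\ln Q_1$ along the Kerr family, Eq. (10) gives

$$
\sigma_\delta^2=\Delta f_2^2+\left[(1+\eta)^2+4Q_1^2\eta^2\right]\Delta f_1^2 .
$$

By Result 1, this has the form

$$
V[q]=\sum_kv_k\,e^{D(P_k\|q)},
$$

where $v_k>0$ is the contribution of mode $k$ evaluated at the minimum (14). The variance of any other function of the complex frequencies has the same form, with the sum restricted to the modes that enter it.

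**Result 3.** *The smallest variance over all noise curves with budget $B$ is*

$$
V_{\min}=\max_p\,\exp\sum_kp_k\left[\ln\frac{v_k}{p_k}+D(P_k\|P_p)\right], \tag{18}
$$

*where $p$ runs over probability vectors. It is attained by $w=BP_p$ at the maximizing $p$. There, each weight $p_k$ equals the share of mode $k$ in the variance.*

For any $p$ and $q$, Jensen's inequality gives

$$
\ln V[q]\ge\sum_kp_k\left[\ln\frac{v_k}{p_k}+D(P_k\|q)\right]
=\sum_kp_k\left[\ln\frac{v_k}{p_k}+D(P_k\|P_p)\right]+D(P_p\|q).
$$

Thus the right-hand side of Eq. (18) is a lower bound. The function $\sum_kp_kD(P_k\|P_p)$ is continuously differentiable on the closed simplex, with partial derivatives $D(P_k\|P_p)-1$. Since $-p_k\ln p_k$ has infinite slope at zero, the maximum lies in the interior. At that point $\ln(v_k/p_k)+D(P_k\|P_p)$ takes a common value $C$. Then $v_ke^{D(P_k\|P_p)}=p_ke^C$, and $V[P_p]=e^C$ equals the lower bound. This proves the result.

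For two modes, Eq. (18) is a maximization in one variable. Using $0\le D(P_k\|P_p)\le-\ln p_k$, and choosing $p_k\propto\sqrt{v_k}$ for the upper bound, we also have

$$
\sum_kv_k\le V_{\min}\le\Bigl(\sum_k\sqrt{v_k}\Bigr)^2 .
$$

*Classical noise.* Suppose that $S_n=S_0+1/w_q$, where the floor $S_0(f)\ge0$ is fixed and only $w_q$ is subject to the budget. We assume that $\ln(1+S_0)/(1+f^2)$ is integrable.

Each $\ln G_k=-\int P_k\ln(S_0+1/w_q)\,df$ is strictly concave in $w_q$. For finitely many modes, the supporting hyperplane theorem then shows that the unimprovable curves are the maximizers of $\sum_kp_k\ln G_k$. Maximizing $-P_p\ln(S_0+1/w_q)-\nu w_q$ at each frequency gives $w_q(1+S_0w_q)=P_p/\nu$, or

$$
\sqrt{S_n}=\sqrt{\frac{\nu}{4P_p}}+\sqrt{\frac{\nu}{4P_p}+S_0}\;. \tag{19}
$$

The integral of $w_q$ decreases continuously from infinity to zero as $\nu$ grows, so the budget fixes $\nu$ uniquely. For $S_0=0$ we recover $w=BP_p$.

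### C. Optimal networks: general waveforms

We now allow several sites with different antenna patterns, and an arbitrary signal model. The model may impose the Kerr spectrum, fix the phases, or tie the amplitudes to numerical relativity. We require only that the parameter derivatives of the signal $h_i$ at each site be integrable on $t\ge0$. The noises are independent, and each data stream is cut at its own start time, so that the Fisher matrices add.

Let $\vartheta$ be the parameter of interest. Let $U$ be the finite-dimensional affine space of signal variations

$$
u=(u_i),\qquad u_i=v^a\partial_ah_i,\qquad v^a\partial_a\vartheta=1 .
$$

The variational form of the inverse Fisher matrix is $\sigma_\vartheta^{-2}=\min_{u\in U}\sum_i\|u_i\|_{w_i}^2$.

**Result 4.** *Over all noise curves, and all ways of dividing a total budget $B$ among the sites, the smallest error is*

$$
\sigma_{\vartheta,\min}=\frac1{2\sqrt B\,\varsigma_*},\qquad\varsigma_*=\min_{u\in U}\,\max_i\|H_{u_i}\| . \tag{20}
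$$

*The minimum is attained. For sums of QNMs, the optimal noise curves can be chosen rational.*

Let $\mathcal H_u=\bigoplus_iH_{u_i}$, and let $u_*$ minimize $\|\mathcal H_u\|$ on $U$. Applying Eq. (6) to $u_*$ gives $\sigma_\vartheta^{-2}\le4B\varsigma_*^2$ for every network. It remains to attain this bound when $\varsigma_*>0$.

Let $Z$ be the finite-dimensional eigenspace of $\mathcal H_{u_*}^2$ with eigenvalue $\varsigma_*^2$. We claim that there are finitely many unit vectors $z_n\in Z$, and probabilities $p_n$, such that

$$
\sum_np_n\langle\mathcal H_{u_*}z_n,\mathcal H_dz_n\rangle=0\qquad\text{for all }d\in U-u_* . \tag{21}
$$

Suppose not. The linear functionals $d\mapsto\langle\mathcal H_{u_*}z,\mathcal H_dz\rangle$, with unit $z\in Z$, form a compact set whose convex hull misses zero. By separation, some $d$ makes all of them strictly negative.

For $\epsilon>0$, minimality provides a unit vector $z_\epsilon$ with $\|\mathcal H_{u_*+\epsilon d}\,z_\epsilon\|\ge\varsigma_*$. Expanding the square gives

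$$
\langle\mathcal H_{u_*}z_\epsilon,\mathcal H_dz_\epsilon\rangle\ge-\tfrac12\epsilon\|\mathcal H_d\|^2 .
$$

As $\epsilon\to0$ we also have $\|\mathcal H_{u_*}z_\epsilon\|\to\varsigma_*$. Since the top eigenvalue is isolated, a subsequence of the $z_\epsilon$ converges to a unit vector of $Z$. For that vector the inner product is nonnegative, which is a contradiction. This proves Eq. (21).

Now let $z_{n,i}$ be the component of $z_n$ at site $i$, and set

$$
w_i(f)=2B\sum_np_n\,|\hat z_{n,i}(2\pi if)|^2 . \tag{22}
$$

These sensitivities have total budget $B$. Each one either vanishes, so that the site is unused, or satisfies the condition of Sec. II A, as does the squared modulus of any nonzero Hardy-space function. By Eqs. (7) and (21), every $u\in U$ obeys

$$
\sum_i\|u_i\|_{w_i}^2\ge4B\sum_np_n\|\mathcal H_uz_n\|^2
=4B\Bigl[\varsigma_*^2+\sum_np_n\|\mathcal H_{u-u_*}z_n\|^2\Bigr]\ge4B\varsigma_*^2 .
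$$

The bound is therefore attained. For QNMs, the $z_n$ lie in the range of $\mathcal H_{u_*}$, so their components are combinations of $e^{-\mu t}$ and $te^{-\mu t}$. The curves (22) are then rational, and the proof is complete.

For $N$ modes, computing $\varsigma_*$ is a finite convex problem, with one matrix of size at most $4N$ per site.

If all sites see the same signal, Eq. (3) gives $\sum_i\|u\|_{w_i}^2\le\|u\|_{\sum_iw_i}^2$. Such a network can do no better than one instrument with the total budget, and all the bounds of Secs. III A and III B apply to it. This sharpens the conclusion of Ref. [5]: a network helps only by adding budget, or by observing a different combination of the polarizations.

### D. Optimal detectors: resolving the modes

The Rayleigh criterion compares Fisher errors with the separation between the modes [4, 5]. Here we ask directly whether a signal with fewer modes could explain the data, and make no large-SNR approximation.

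Let $\mathcal M_r$ be the set of real decaying solutions of linear differential equations with constant coefficients and order at most $r$. For $r=2N-2$, it contains every signal with $N-1$ modes, together with the critically damped and overdamped cases. The SNR available to exclude all of these signals is

$$
\rho_r[w]=\inf_{h'\in\mathcal M_r}\|h-h'\|_w .
$$

For the signal (1), $H_h$ has $2N$ nonzero singular values $\varsigma_1\ge\dots\ge\varsigma_{2N}$. They are the absolute values of the eigenvalues of the matrix $a_\mu/(\mu+\mu')$, with $\mu,\mu'\in\Lambda$.

**Result 5.** *For $r<2N$, the best resolving SNR at budget $B$ satisfies*

$$
\frac{2\sqrt B\,\varsigma_{r+1}}{\sqrt{1+\sum_{n\le r}\varsigma_{r+1}^2/\varsigma_n^2}}\;\le\;\sup_w\rho_r[w]\;\le\;2\sqrt B\,\varsigma_{r+1}. \tag{23}
$$

The Adamjan–Arov–Krein theorem, in its real rational form [17], provides $h'\in\mathcal M_r$ with $\|H_h-H_{h'}\|=\varsigma_{r+1}$. Equation (6) then gives the upper bound. The same waveform $h'$ works for every detector.

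For the lower bound, let $z_1,\dots,z_{r+1}$ be the leading orthonormal eigenfunctions of $H_h$. Define

$$
W=\sum_{n\le r+1}\varsigma_n^{-2},\qquad p_n=\frac{\varsigma_n^{-2}}{W},\qquad w=2B\sum_np_n|\hat z_n(2\pi if)|^2 .
$$

For any $h'\in\mathcal M_r$, the operator $H_{h'}$ has rank at most $r$. It therefore annihilates some $z=\sum_nx_n\sqrt{p_n}\,z_n$ with $\sum_nx_n^2=1$. Equation (7) and the Cauchy–Schwarz inequality give

$$
\|h-h'\|_w^2\ge4B\sum_np_n\|H_{h-h'}z_n\|^2\ge4B\,\|H_{h-h'}z\|^2=4B\,\|H_hz\|^2=\frac{4B}{W}.
$$

This is the lower bound in Eq. (23).

The upper bound limits every method of analysis. Consider a test whose false-alarm probability is at most $p_{\rm FA}$ on $\mathcal M_r$. By the Neyman–Pearson lemma, its detection probability is at most $\Phi\bigl(2\sqrt B\,\varsigma_{r+1}+\Phi^{-1}(p_{\rm FA})\bigr)$, where $\Phi$ is the normal distribution function.

For a weak secondary mode, the two sides of Eq. (23) agree at leading order. Take $N=r=2$ and let $A_2/A_1\to0$. Then $\varsigma_1$ and $\varsigma_2$ are of order $A_1$. The two small eigenvalues follow, at leading order, from the Schur complement of the block of the first mode. The identity

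$$
\frac1{\mu+\mu'}-\frac{2\lambda}{(\mu+\lambda)(\mu'+\lambda)}=\frac{\mu-\lambda}{\mu+\lambda}\;\frac1{\mu+\mu'}\;\frac{\mu'-\lambda}{\mu'+\lambda},
$$

applied with $\lambda=\lambda_1$ and then with $\lambda=\bar\lambda_1$, shows that this complement is similar to the $2\times2$ matrix of a single mode. That mode has frequency $\lambda_2$ and amplitude $\pi_{12}A_2$. Its trace and determinant give the eigenvalues

$$
\frac{\pi_{12}A_2\tau_2}{4}\left[c_2\cos\varphi\pm\sqrt{1-c_2^2\sin^2\varphi}\right],
$$

where $\varphi$ differs from $-\phi_2$ by a fixed angle. Hence

$$
\sup_w\rho_2=\tfrac12\sqrt B\,\pi_{12}A_2\tau_2\,\Theta\,\bigl[1+O(A_2/A_1)\bigr], \tag{24}
$$

where $\Theta=c_2|\cos\varphi|+\sqrt{1-c_2^2\sin^2\varphi}$ lies between $\sqrt{1-c_2^2}$ and $1+c_2$. For the two modes of Table II, $\pi_{12}=0.77$ and $0.99\le\Theta\le1.10$. Given a threshold SNR, Eq. (24) yields the smallest budget with which any detector can resolve the second mode.

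## IV. Conclusions

We have determined how accurately a ringdown can be measured with a given integrated sensitivity, and which noise curves reach that accuracy. The main findings are the following.

- The variance of each complex QNM frequency exceeds its minimum by exactly $\exp D(P_k\|w/B)$. The best detector has the line shape of the mode, including its width.
- In the lossless shot-noise regime, this detector reduces the variance by $(1+c)^2/4c$ relative to the best tuned interferometer. For $Q\ge\sqrt2$, it reduces it by $2(1-c)$ relative to the best detuned one with a fixed readout angle. Passive optics reach the optimum at the same power.
- For several modes, or a range of remnants, the optimal sensitivities are exactly the mixtures of line shapes. Equation (18) gives the best no-hair test, and Eq. (19) includes a classical noise floor.
- For a general waveform model, the smallest error of any network is the Hankel-norm expression (20).
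- The best SNR for resolving an additional mode is bounded on both sides by Eq. (23). The bounds coincide at leading order for a weak secondary mode.

These statements concern stationary detectors and analyses that discard the merger. Results 1–4 are Cramér–Rao statements, and describe the actual scatter of estimates at large SNR. They do not include errors in the waveform model. All five results hold for the budget (2) whatever the origin of the noise. The comparison at equal circulating power, however, neglects optical loss and radiation pressure, which must be included to assess a specific instrument.
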